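\documentclass{article}

\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Matching-Corrected Codes:\\ Disjoint Repair Groups Below the $\sqrt{tN}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce \emph{matching-corrected codes}, binary linear codes of length $N$ in which every symbol has $t$ disjoint repair groups. For all $t\le N^{1/7}$ their redundancy is at most $\max\{\sqrt N,\,tN^{3/7}\}\cdot N^{o(1)}$. For $t\le N^{1/14-\eps}$ we obtain redundancy $(1+o(1))\sqrt{2N}$, which is optimal among linear codes, constant included. We also prove that a linear code in characteristic $2$ with a transitive abelian group of symmetries needs redundancy $\Omega(\sqrt{tN})$. This bound applies to lifted Reed--Solomon, wedge-lifted and cyclic codes, and our construction beats it by a polynomial factor whenever $N^{\eps}\le t\le N^{1/7-\eps}$.
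\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies how much redundancy a binary code needs if each of its symbols is to be recoverable in many disjoint ways. We prove a barrier for the translation-invariant codes that have been used for this purpose, and we construct codes that pass it.

A \emph{linear code} of \emph{length} $N$ over a finite field $\F$ is a subspace $\cC\subseteq\F^N$. It is \emph{binary} when $\F=\F_2$, and its \emph{redundancy} is $N-\dim\cC$. We want the redundancy to be as small as possible subject to the following form of locality.

\begin{definition}
A set $S\subseteq[N]\setminus\{i\}$ is a \emph{repair group} for coordinate $i$ of $\cC$ if $c|_S$ determines $c_i$ as $c$ ranges over $\cC$. The code has the \emph{$t$-disjoint repair group property} ($t$-DRGP) if every coordinate has $t$ pairwise disjoint repair groups.
\end{definition}

The property arises in distributed storage, in private information retrieval (PIR), and in one-step majority-logic decoding. For $t\ge2$, a linear code with the $t$-DRGP has redundancy at least $\sqrt{2N}-O(1)$ \cite{RV16,Woo16}. For small $t$, published constructions exceed this by a power of $t$. The best of them have redundancy $O(t^{0.585}\sqrt N)$ over large alphabets \cite{LW19}, and $O(t\sqrt N)$ or slightly less over $\F_2$ \cite{FVY15,HKLW20}.

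Hastings, Kanne, Li and Wootters end their paper on wedge-lifted codes \cite{HKLW20} with two questions. The first asks for binary codes with redundancy $O(t^{1-c}\sqrt N)$ when $t$ is a power of $N$ below $\sqrt N$, preferably with an absolute constant $c>0$. The second asks whether the lower bound can be improved. Our main theorem addresses both.

\begin{theorem}\label{thm:main}
Let $\eps>0$, and let $N$ be sufficiently large in terms of $\eps$.
\begin{enumerate}
\item For every $t\le N^{1/7}$, there is a binary linear code of length $N$ with the $t$-DRGP and redundancy at most $N^{\eps}\cdot\max\{\sqrt N,\ tN^{3/7}\}$.
\item For every $t\le N^{1/14-\eps}$, there is a binary linear code of length $N$ with the $t$-DRGP and redundancy at most $(1+\eps)\sqrt{2N}$.
\end{enumerate}
\end{theorem}

For $2\le t\le N^{1/14}$, the optimal redundancy of a binary linear code is therefore $N^{1/2+o(1)}$. This includes the values $t=N^{1/2d}$ considered in \cite{HKLW20} for all $d\ge 7$. For every power $t$ of $N$ up to $N^{1/7}$, the theorem answers the first question with any $c<1/2$, and it improves on the large-alphabet codes as well (see Figure~\ref{fig:tradeoff}). At $t=N^{1/8}$, for example, the exponent of $N$ in the redundancy is $0.619$ for wedge-lifted codes, $0.573$ for the large-alphabet codes of \cite{LW19}, and $0.554$ here.

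So for general linear codes and small $t$, the leading term of the lower bound cannot be improved. For codes that are as symmetric as wedge-lifted codes, however, it can.

\begin{theorem}\label{thm:barrier}
Let $\cC$ be a linear code of length $N$ and redundancy $r$ over a finite field of characteristic $2$. Suppose that $\cC$ is invariant under a transitive abelian group of permutations of its coordinates. If $\cC$ has the $t$-DRGP, then
\[
r(r+t)\ge (t-1)N .
\]
In particular, $r=\Omega(\sqrt{tN})$ for $2\le t\le N$.
\end{theorem}

The hypothesis holds in characteristic $2$ for cyclic codes, for lifted Reed--Solomon codes, and for wedge-lifted codes with any choice of wedges, as well as for the traces of these codes. No sharper analysis of those families can bring their redundancy below the order of $\sqrt{tN}$.

Our results do not settle the problem for every $t$. We have no matching lower bound for general linear codes when $t>N^{1/14}$, and we do not pass the $\sqrt{tN}$ barrier when $t\ge N^{1/7}$.

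\paragraph{Organization}
The rest of this section reviews earlier work and outlines the construction. Section~\ref{sec:prelim} collects the ingredients. Section~\ref{sec:codes} defines matching-corrected codes, finds their repair groups, and proves the first part of Theorem~\ref{thm:main}. Section~\ref{sec:glue} glues several of these codes together to prove the second part. Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=52cm,y=36cm]
\draw[->] (0,0.485) -- (0,0.66) node[above] {$\log_N(\text{redundancy})$};
\draw[->] (0,0.485) -- (0.16,0.485) node[right] {$\log_N t$};
\node[left] at (0,0.5) {\footnotesize $.500$};
\node[left] at (0,0.5536) {\footnotesize $.554$};
\node[left] at (0,0.6193) {\footnotesize $.619$};
\node[below] at (0.0714,0.485) {$\frac1{14}$};
\node[below] at (0.125,0.485) {$\frac18$};
\node[below] at (0.1429,0.485) {$\frac17$};
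\draw[dotted] (0.0714,0.485) -- (0.0714,0.5);
\draw[dotted] (0.125,0.485) -- (0.125,0.6193) -- (0,0.6193);
\draw[dotted] (0.125,0.5536) -- (0,0.5536);
\draw[blue,dashed,thick] (0,0.5) -- (0.1429,0.6429);
\node[right] at (0.145,0.6429) {\footnotesize \cite{FVY15}};
\foreach \a/\b in {0.125/0.6193,0.1/0.5977,0.0833/0.5824,0.0714/0.571,0.0625/0.5623}
  {\node[circle,fill=blue,inner sep=1.3pt] at (\a,\b) {};}
\node[right] at (0.145,0.6193) {\footnotesize \cite{HKLW20} (dots)};
\draw[cyan,dashed,thick] (0,0.5) -- (0.1429,0.5836);
\node[right] at (0.145,0.587) {\footnotesize \cite{LW19} (large alphabet)};
\draw[violet,dotted,thick] (0,0.5) -- (0.1429,0.5714);
\node[right] at (0.145,0.570) {\footnotesize barrier (Theorem~\ref{thm:barrier})};
\draw[violet,dotted,thick] (0,0.5) -- (0.1429,0.5);
\node[right] at (0.145,0.503) {\footnotesize lower bound \cite{RV16,Woo16}};
\draw[red,very thick] (0,0.5) -- (0.0714,0.5) -- (0.1429,0.5714);
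\node[red,right] at (0.092,0.516) {\footnotesize Theorem~\ref{thm:main}};
\end{tikzpicture}
\caption{Redundancy against the number $t$ of disjoint repair groups, for $t\le N^{1/7}$. The solid line is achieved by the binary codes of this paper.}
\label{fig:tradeoff}
\end{figure}

\subsection{Related work}\label{sec:related}

\paragraph{Prior work on DRGP}
Fazeli, Vardy and Yaakobi \cite{FVY15} obtained redundancy $O(t\sqrt N)$ from combinatorial designs. Later improvements descend from the lifted Reed--Solomon codes of Guo, Kopparty and Sudan \cite{GKS13}. They include partially lifted codes \cite{FGW17}, lifted multiplicity codes \cite{LW19,HPPVY21}, and wedge-lifted codes \cite{HKLW20}. The last give binary codes with $t-1$ repair groups and redundancy $t^{\log_2(2-2^{-d})}\sqrt N$ when $t=N^{1/2d}$.

The lower bound of Rao and Vardy \cite{RV16} and of Wootters \cite{Woo16} is tight for $t=2$. Exact results for very small $t$ are collected and extended in \cite{BGNY26}, where the codes are called all-symbol PIR codes. Alrabiah and Guruswami \cite{AG21} studied combinatorial proofs of the lower bound, and considered it likely that a bound $c(t)\sqrt N$ holds with $c(t)$ growing. Theorem~\ref{thm:main} rules this out in general, while Theorem~\ref{thm:barrier} confirms it under a symmetry assumption.

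\paragraph{Other notions of locality}
A linear code with the $t$-DRGP, encoded systematically, is a $(t+1)$-server PIR code \cite{FVY15}, so Theorem~\ref{thm:main} also applies to PIR codes. A $t$-batch code must serve any multiset of $t$ requests from disjoint sets. Li and Wootters \cite{LW21} proved that systematic linear $t$-batch codes have redundancy $\Omega(\sqrt{tN})$. Theorem~\ref{thm:main} thus separates systematic linear PIR codes from systematic linear batch codes by a polynomial factor when $N^\eps\le t\le N^{1/7-\eps}$.

The closest predecessors of Theorem~\ref{thm:barrier} are that batch code bound and the theorem of Bruen and Ott \cite{BO90}, which bounds the rank of a point-line incidence matrix below by roughly the square root of the number of incidences. In our setting, checks that repair different coordinates may intersect arbitrarily, and symmetry takes the place of an assumption on those intersections.

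\subsection{Our approach}

We build the parity checks directly. In a basic design construction, the coordinates are the $q^2$ polynomials $u$ of degree at most one over $\F_q$. There are $t$ evaluation points $j$, which we call \emph{directions}, and one check $\{u: u(j)=\alpha\}$ for each direction $j$ and value $\alpha$. Two polynomials agree in at most one direction, so these $tq$ checks give every coordinate $t$ disjoint repair groups. To reach redundancy $\sqrt N$, we would like to multiply the length by $t^2$ while keeping about the same number of checks.

One factor of $t$ comes from a small PIR code with $t$ message bits, $t$ recovery sets per bit, and length slightly above $t$. We use its positions as directions. Each coordinate is replaced by a block of $t$ message bits, and a check in direction $j$ reads the $j$th encoded symbol of each block that it meets. Summing the checks over a recovery set then isolates one bit of their common block. This resembles the way multiplicity codes \cite{KSY14} recover derivatives at a point from several lines through it.

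The other factor of $t$ comes from allowing polynomials of degree two. Now two polynomials can agree in two directions, so a block can meet two repair groups. We call this a \emph{clash}, and the main work is to cancel the clashes cheaply.

To do so, we place the blocks on the edges of a bipartite graph and add checks at its vertices. A check at the left end of a clashing edge removes the clash from one of the two groups, but it brings in many new coordinates. We use a graph whose edges split into few \emph{induced} matchings, and we arrange that all clashes of a given coordinate lie in one matching. Two further labels, $y$ and $z$, control the side effects. The label $y$ ensures that the left checks meet the original checks only on the clashing edges. The label $z$ lets checks at the right ends remove what overlap remains there, without meeting the original checks of any other group. Since the matching is induced, no other edge is touched by both a left and a right check.

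If the graph is nearly complete, about $2\sqrt N$ vertex checks suffice. Suitable graphs were constructed by Alon, Moitra and Sudakov \cite{AMS13}, following Ruzsa and Szemer\'edi \cite{RS78}.

\section{Preliminaries}\label{sec:prelim}

This section restates the DRGP in terms of parity checks and presents two known ingredients, with proofs.

\subsection{Notation and basic definitions}

We write $[n]=\{1,\dots,n\}$, and $\one[\cdot]$ for the indicator of a condition. Coordinates are indexed by a finite set $\Omega$. A \emph{check} is a function $w\colon\Omega\to\F$, and a list of checks \emph{defines} the code of all vectors orthogonal to each of them.

\begin{definition}
Checks $w_1,\dots,w_t$ form a \emph{$t$-sunflower at $p\in\Omega$} if $w_a(p)=1$ for all $a$, and for each $p'\ne p$ there is at most one $a$ with $w_a(p')\neq0$.
\end{definition}

\begin{observation}\label{obs:dual}
A linear code $\cC$ has the $t$-DRGP if and only if $\cC^\perp$ contains a $t$-sunflower at every coordinate. If such a code exists with length $N'$ and redundancy at most $r$, then one exists with length $N$ and redundancy at most $r$ for each $N\le N'$.
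\end{observation}

\begin{proof}
A set $S$ is a repair group for $p$ exactly when every codeword that vanishes on $S$ vanishes at $p$. By duality, this says that some $w\in\cC^\perp$ has $w(p)=1$ and is supported on $S\cup\{p\}$. For the second claim, restrict all checks to a set of $N$ coordinates.
\end{proof}

The lower bound of \cite{RV16,Woo16} follows at once. The pointwise product of two members of a sunflower at $p$ is the unit vector at $p$. So for $t\ge2$, the products of pairs of basis vectors of $\cC^\perp$ span $\F^N$, and the redundancy $r$ satisfies $\binom{r+1}{2}\ge N$.

\subsection{A small PIR code}

Our first ingredient is the usual local decoding of low-degree polynomials along lines, in binary form (compare \cite{GKS13}).

\begin{lemma}\label{lem:pir}
Let $\delta>0$ and let $t$ be sufficiently large. There are sets $X$ and $\cJ$ with $|X|=t$ and $|\cJ|\le t^{1+\delta}$, and functions $G_j\colon X\to\F_2$ for $j\in\cJ$, with the following property. For each $x\in X$ there are pairwise disjoint sets $R_{x,1},\dots,R_{x,t}\subseteq\cJ$ such that
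\begin{equation}\label{eq:pir}
\sum_{j\in R_{x,a}}G_j(x')=\one[x'=x]\qquad\text{for all $a\in[t]$ and $x'\in X$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $h\ge2$ with $h/(h-1)<1+\delta$. Let $q$ be the least power of two with $q^{h-1}\ge t$, and put $\cJ=\F_q^h$. Then $|\cJ|\le2^ht^{h/(h-1)}\le t^{1+\delta}$ for large $t$.

Consider the equations $\sum_{j\in\ell}c_j=0$, one for each affine line $\ell\subseteq\F_q^h$. Over $\F_q$ they are satisfied by every polynomial of total degree at most $q-2$, because $\sum_{\lambda\in\F_q}\lambda^i=0$ for $0\le i\le q-2$. The system has coefficients in $\F_2$, so it has the same rank over $\F_2$ as over $\F_q$. Its binary solutions therefore form a code of dimension at least $\binom{q-2+h}{h}$, which is at least $q^{h-1}\ge t$ for large $t$.

Choose a set $X\subseteq\cJ$ of $t$ linearly independent coordinates of this code. For each $x'\in X$, choose a codeword $c^{x'}$ with $c^{x'}_x=\one[x'=x]$ for all $x\in X$, and let $G_j(x')=c^{x'}_j$. At least $q^{h-1}\ge t$ lines pass through each $x$. Take $t$ of them and delete $x$ from each to obtain the sets $R_{x,a}$.
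\end{proof}

\subsection{Induced matchings}

A matching $M$ in a graph is \emph{induced} if every edge of the graph whose two ends are both covered by $M$ belongs to $M$. The next lemma and its proof are a bipartite version of the first construction in \cite{AMS13}.

\begin{lemma}[Alon, Moitra and Sudakov]\label{lem:ams}
For each $\delta\in(0,1/2)$ there is an integer $L\ge2$ such that the following holds for every sufficiently large power $n$ of $L$. Some bipartite graph with $n$ vertices on each side has at least $(1-\delta)n^2$ edges, and its edges can be partitioned into at most $n^{1+\delta}$ induced matchings.
\end{lemma}

\begin{proof}
Choose $L$ with $L^{\delta/2}\ge2$, write $n=L^d$, and let both sides be $[L]^d$. Let $\mu$ be the mean of the squared Euclidean distance $\|u-v\|^2$ over all pairs, and let $\eta=L^2d^{2/3}$. Join $u$ to $v$ if $\bigl|\|u-v\|^2-\mu\bigr|\le\eta$. For a random pair, $\|u-v\|^2$ has variance at most $dL^4$. By Chebyshev's inequality, at most a $d^{-1/3}$ fraction of the pairs are non-edges.

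An integer vector of squared length at most $2\eta$ has at most $2\eta$ nonzero entries. So each point of $[L]^d$ is within squared distance $2\eta$ of at most $(2Ld)^{2\eta}=2^{o(d)}$ points. Color $[L]^d$ greedily with $2^{o(d)}$ colors so that distinct points of the same color are at squared distance more than $2\eta$. Classify each edge $(u,v)$ by the sum $u+v$ and the color of $u$. There are at most $(2L)^d2^{o(d)}\le n^{1+\delta}$ classes, and each class is a matching.

Let $(u,v)$ and $(u',v')$ be distinct edges of one class, and put $g=u-v$ and $h=u'-u=v-v'$. Then $u'-v'=g+2h$ and $u-v'=u'-v=g+h$. By the parallelogram law,
\[
\|g+h\|^2=\tfrac12\|g\|^2+\tfrac12\|g+2h\|^2-\|h\|^2<(\mu+\eta)-2\eta .
\]
Hence $(u,v')$ and $(u',v)$ are non-edges, and the class is induced.
\end{proof}

\begin{corollary}\label{cor:sparse}
For $\delta$ and $n$ as in Lemma~\ref{lem:ams}, and any positive integer $\Delta\le n$, some bipartite graph with $n$ vertices on each side has at least $\Delta n^{1-\delta}/2$ edges, partitioned into at most $\Delta$ induced matchings.
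\end{corollary}

\begin{proof}
Keep the $\Delta$ largest matchings, or all of them if there are fewer. They remain induced when the other edges are deleted.
\end{proof}

\section{Matching-corrected codes}\label{sec:codes}

Section~\ref{ssec:def} defines the codes, and Section~\ref{ssec:repair} builds a sunflower at each coordinate. Section~\ref{ssec:inst} counts the checks and chooses parameters. All checks in this section and the next take values in $\F_2$.

\subsection{Definition of matching-corrected codes}\label{ssec:def}

The construction uses the following data.
\begin{itemize}
\item Sets $X$ and $\cJ$, functions $G_j$ and sets $R_{x,a}$ as in Lemma~\ref{lem:pir}. We write $J=|\cJ|$.
\item A bipartite graph with sides $U$ and $V$ of size $n$, whose edge set $E$ is partitioned into induced matchings $M_1,\dots,M_\Delta$, some of which may be empty. We write $m(e)$ for the index of the matching that contains $e$.
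\item Two nonempty finite sets $Y$ and $Z$.
\end{itemize}
Let $q_1,q_2,q_3$ be the least powers of two with
\begin{equation}\label{eq:fields}
q_1\ge\max\{J,\,n^{1/3}\},\qquad q_2\ge\max\{J,\,\Delta,\,|Y|\},\qquad q_3\ge\max\{J,\,|Z|^{1/2}\}.
\end{equation}
Fix an injection of $\cJ$ into each of the three fields $\F_{q_i}$, and injections of $[\Delta]$ and $Y$ into $\F_{q_2}$. Identify $U$ with a set of polynomials of degree at most two over $\F_{q_1}$, and $Z$ with a set of polynomials of degree at most one over $\F_{q_3}$. For $j\in\cJ$, define the labels
\[
\pi_j(u)=u(j)\in\F_{q_1},\qquad \theta_j(m,y)=m+jy\in\F_{q_2},\qquad \zeta_j(z)=z(j)\in\F_{q_3}.
\]
We use only the following properties, which follow by counting roots.

\begin{fact}\label{fact:labels}\leavevmode
\begin{enumerate}
\item[(a)] If $u'\ne u$, then $\pi_j(u')=\pi_j(u)$ for at most two $j$.
\item[(b)] If $(m',y')\neq(m,y)$, then $\theta_j(m',y')=\theta_j(m,y)$ for at most one $j$. If in addition $y'=y$, there is no such $j$.
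\item[(c)] If $z'\ne z$, then $\zeta_j(z')=\zeta_j(z)$ for at most one $j$.
\end{enumerate}
\end{fact}

\begin{definition}[Matching-corrected codes]\label{def:code}
Let $\Omega=E\times X\times Y\times Z$. The \emph{matching-corrected code} is the subspace of $\F_2^\Omega$ defined by the following checks. Each is given by its value at $p'=(e',x',y',z')$, where $e'=(u',v')$.
\begin{itemize}
\item For $(u,x,y)\in U\times X\times Y$, the \emph{left check}
\[
A_{u,x,y}(p')=\one[(u',x',y')=(u,x,y)].
\]
\item For $(v,z)\in V\times Z$, the \emph{right check}
\[
B_{v,z}(p')=\one[(v',z')=(v,z)].
\]
\item For $(j,\alpha,\beta,\gamma)\in\cJ\times\F_{q_1}\times\F_{q_2}\times\F_{q_3}$, the \emph{label check}
\[
S_{j,\alpha,\beta,\gamma}(p')=G_j(x')\cdot\one[\pi_j(u')=\alpha]\cdot\one[\theta_j(m(e'),y')=\beta]\cdot\one[\zeta_j(z')=\gamma].
\]
\end{itemize}
\end{definition}

Note that each coordinate lies in the support of exactly one left check and exactly one right check.

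\subsection{Repair groups via induced matchings}\label{ssec:repair}

Throughout this subsection, fix a coordinate $p=(e,x,y,z)$, and write $e=(u,v)$ and $m=m(e)$. Put $R_a=R_{x,a}$ and $R=R_1\cup\dots\cup R_t$. For $j\in R$, let $a(j)$ be the index with $j\in R_{a(j)}$, and define
\[
S_j=S_{j,\,\pi_j(u),\,\theta_j(m,y),\,\zeta_j(z)},\qquad Z_j=\{z'\in Z\setminus\{z\}:\zeta_j(z')=\zeta_j(z)\}.
\]
The sets $Z_j$ are pairwise disjoint by Fact~\ref{fact:labels}(c).

Let $f=(u_f,v_f)$ be an edge of $M_m$ other than $e$. Then $u_f\ne u$, so by Fact~\ref{fact:labels}(a) the set
\[
I_f=\{j\in R:\pi_j(u_f)=\pi_j(u)\}
\]
has at most two elements.

\begin{definition}[Clash]
An edge $f\in M_m\setminus\{e\}$ is a \emph{clash} if $I_f$ has two elements that lie in different sets $R_a$. We name them $j_f$ and $l_f$, with $a(j_f)<a(l_f)$. The \emph{corrections} for $f$ are
\[
A_f=\sum_{x'\in X}G_{j_f}(x')\,G_{l_f}(x')\,A_{u_f,x',y},\qquad\qquad B_f=\sum_{z'\in Z_{l_f}}B_{v_f,z'} .
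\]
\end{definition}

For $a\in[t]$, define the dual codeword
\begin{equation}\label{eq:w}
w_a=\sum_{j\in R_a}S_j\;+\sum_{\substack{f\text{ a clash}\\ a(j_f)=a}}A_f\;+\sum_{\substack{f\text{ a clash}\\ a(l_f)=a}}B_f .
\end{equation}
We call the functions $S_j$, $A_f$ and $B_f$ the \emph{terms}. Each term occurs in exactly one $w_a$. Distinct clashes have distinct left ends and distinct right ends, which gives the following.

\begin{observation}\label{obs:once}
At any coordinate, at most one $A_f$ and at most one $B_f$ is nonzero. Each left check and each right check is used in at most one of the sums $w_1,\dots,w_t$.
\end{observation}

The next two lemmas show that $w_1,\dots,w_t$ form a sunflower at $p$. In both, $p'=(e',x',y',z')$ is a coordinate, with $e'=(u',v')$ and $m'=m(e')$.

\begin{lemma}\label{lem:outside}
If $(m',y')\ne(m,y)$, then $w_a(p')\ne0$ for at most one $a$.
\end{lemma}

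\begin{proof}
Suppose first that $A_f(p')\ne0$ for some clash $f$. Then $u'=u_f$ and $y'=y$, so $m'\neq m$. By Fact~\ref{fact:labels}(b), every $S_j$ vanishes at $p'$. If some $B_{f'}$ were nonzero at $p'$, then $v'=v_{f'}$, and both ends of $e'$ would be covered by $M_m$. As $M_m$ is induced, this would force $m'=m$. Hence $A_f$ is the only term that is nonzero at $p'$.

Now suppose that every $A_f$ vanishes at $p'$. At most one $S_j$ is nonzero there, by Fact~\ref{fact:labels}(b), and at most one $B_f$ is. If $S_j$ and $B_f$ are both nonzero, then $z'\in Z_{l_f}$. In particular $z'\ne z$, and $S_j(p')\neq0$ then gives $z'\in Z_j$. Therefore $j=l_f$, and the two terms occur in the same $w_a$.
\end{proof}

\begin{lemma}\label{lem:inside}
Suppose that $(m',y')=(m,y)$. If $p'=p$, then $w_a(p')=1$ for all $a$. Otherwise, $w_a(p')\ne0$ for at most one $a$.
\end{lemma}

\begin{proof}
Here $e'\in M_m$, so $A_f$ and $B_f$ vanish at $p'$ unless $f=e'$. Moreover,
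\[
S_j(p')=G_j(x')\cdot\one[\pi_j(u')=\pi_j(u)]\cdot\one[z'\in Z_j\cup\{z\}] .
\]
There are three cases.

\emph{Case 1: $e'=e$.} All corrections vanish at $p'$. If $z'\neq z$, at most one $S_j$ is nonzero, since the sets $Z_j$ are disjoint. If $z'=z$, then \eqref{eq:pir} gives $w_a(p')=\sum_{j\in R_a}G_j(x')=\one[x'=x]$ for every $a$.

\emph{Case 2: $e'\ne e$ and $e'$ is not a clash.} Again all corrections vanish. Only the terms $S_j$ with $j\in I_{e'}$ can be nonzero, and these occur in a single $w_a$.

\emph{Case 3: $e'$ is a clash.} Write $j=j_{e'}$, $l=l_{e'}$, $a=a(j)$ and $b=a(l)$. Only $w_a$ and $w_b$ can be nonzero at $p'$, and
\begin{align*}
w_a(p')&=G_j(x')\cdot\one[z'\in Z_j\cup\{z\}]+G_j(x')\,G_l(x'),\\
w_b(p')&=G_l(x')\cdot\one[z'\in Z_l\cup\{z\}]+\one[z'\in Z_l].
\end{align*}
The table lists the values of $z'$ at which each of these is nonzero.
\[
\begin{array}{cc|cc}
G_j(x')&G_l(x')&w_a(p')\neq0&w_b(p')\neq0\\ \hline
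0&0&\emptyset&Z_l\\
0&1&\emptyset&\{z\}\\
1&0&Z_j\cup\{z\}&Z_l\\
1&1&Z\setminus(Z_j\cup\{z\})&\{z\}
\end{array}
\]
In every row the two sets are disjoint.
\end{proof}

\subsection{Instantiations}\label{ssec:inst}

Lemmas~\ref{lem:outside} and~\ref{lem:inside}, together with Observation~\ref{obs:dual}, give the following summary.

\begin{theorem}\label{thm:general}
The code of Definition~\ref{def:code} has the $t$-DRGP and length $|E|\cdot t|Y||Z|$. It is defined by
\begin{itemize}
\item $nt|Y|$ left checks,
\item $n|Z|$ right checks, and
\item $Jq_1q_2q_3$ label checks.
\end{itemize}
\end{theorem}

We now balance these three counts. Implied constants below depend only on $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We may assume that $\eps<1/2$. The $t$-DRGP implies the same property for smaller $t$, so after replacing a smaller $t$ by $\lceil N^{1/14}\rceil$ it suffices to obtain redundancy $O(tN^{3/7+5\eps/7})$ for $N^{1/14}\le t\le N^{1/7}$.

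Put $\delta=\eps$ and $\kappa=\lceil N^{1/7}/t\rceil$. Then $1\le\kappa\le t$ and $N^{1/7}\le t\kappa\le2N^{1/7}$. With $L$ as in Lemma~\ref{lem:ams}, let $n$ be the least power of $L$ that is at least $t^2\kappa$. Thus $n=O(t^2\kappa)=O(t^3)$. Set
\[
\Delta=|Y|=t\kappa^2,\qquad |Z|=\lceil2n^\delta\rceil\, t^2\kappa^2 .
\]
Since $\Delta\le n$, we may use the graph of Corollary~\ref{cor:sparse}. We take the small PIR code from Lemma~\ref{lem:pir}. The length of the resulting code is at least
\[
\frac{\Delta n^{1-\delta}}2\cdot t\cdot t\kappa^2\cdot2n^\delta t^2\kappa^2=n\,t^5\kappa^6\ge(t\kappa)^7\ge N .
\]

There are $O(t^4\kappa^3)$ left checks and $O(t^{4+3\delta}\kappa^3)$ right checks. From \eqref{eq:fields} and $J\le t^{1+\delta}$,
\[
q_1=O(t^{1+\delta}),\qquad q_2=O(t^{1+\delta}\kappa^2),\qquad q_3=O(t^{1+2\delta}\kappa),
\]
so there are $O(t^{4+5\delta}\kappa^3)$ label checks. Finally, $t^4\kappa^3\le8tN^{3/7}$ and $t^{5\delta}\le N^{5\eps/7}$, which gives the required redundancy. Observation~\ref{obs:dual} reduces the length to exactly $N$.
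\end{proof}

\section{Gluing matching-corrected codes}\label{sec:glue}

When $t$ is polynomially smaller than $N^{1/14}$, the label checks can be made negligible in number, leaving about $2\sqrt N$ left and right checks. To lower the constant to $\sqrt2$, we let many copies of the code share these checks.

\begin{lemma}\label{lem:glue}
Suppose that a matching-corrected code has length $N_0$, and has $W$ left checks, $W$ right checks and $\Lambda$ label checks. Then for each $k\ge2$ there is a binary linear code with the $t$-DRGP, length $\binom k2N_0$, and redundancy at most $kW+\binom k2\Lambda$.
\end{lemma}

\begin{proof}
Number the left checks and the right checks by $[W]$. Take one copy $\Omega_{i,i'}$ of the coordinate set for each pair $1\le i<i'\le k$. Keep the label checks of each copy, extended by zero to the other copies. For $i\in[k]$ and $s\in[W]$, add the check $T_{i,s}$ that equals the $s$th left check on every $\Omega_{i,i'}$ with $i'>i$, equals the $s$th right check on every $\Omega_{i',i}$ with $i'<i$, and vanishes elsewhere. This gives $kW+\binom k2\Lambda$ checks.

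Let $p\in\Omega_{i,i'}$. In the sums \eqref{eq:w}, replace the $s$th left check by $T_{i,s}$ and the $s$th right check by $T_{i',s}$. The sums do not change on $\Omega_{i,i'}$. Any other copy has at most one of $i,i'$ among its two indices. A coordinate in such a copy therefore lies in the support of at most one of the $2W$ checks $T_{i,s}$ and $T_{i',s}$, and of none of the label checks used. By Observation~\ref{obs:once}, at most one of the new sums is nonzero there. So the new sums form a $t$-sunflower at $p$.
\end{proof}

It remains to choose parameters. We recall the statement to be proved.

\begin{theorem*}[Theorem~\ref{thm:main}, part 2, restated]
Let $\eps>0$ and let $N$ be sufficiently large. For every $t\le N^{1/14-\eps}$, there is a binary linear code of length $N$ with the $t$-DRGP and redundancy at most $(1+\eps)\sqrt{2N}$.
\end{theorem*}

\begin{proof}
We may assume that $\eps<1/14$ and $t=\lfloor N^{1/14-\eps}\rfloor$. Fix an integer $k\ge 2$ and a real $\delta\in(0,\eps]$ with
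\begin{equation}\label{eq:k}
\frac{k}{(k-1)(1-\delta)}<(1+\eps)^2 ,
\end{equation}
and define $W_0>0$ by $(1-\delta)\binom k2W_0^2=N$. With $L$ as in Lemma~\ref{lem:ams}, let $n$ be the least power of $L$ that is at least $\sqrt{W_0/t}$. Then $n=\Theta(N^{3/14+\eps/2})$ and $nt=O(N^{2/7})$. Use the graph of Lemma~\ref{lem:ams} and the PIR code of Lemma~\ref{lem:pir}, and set
\[
|Y|=\left\lceil\frac{W_0}{nt}\right\rceil=\Theta(n),\qquad |Z|=t|Y| .
\]
The code has $W=nt|Y|$ left checks and the same number of right checks, where $W_0\le W\le W_0+nt$. Its length is at least $(1-\delta)n^2t^2|Y|^2=(1-\delta)W^2$.

For large $N$ we have $J\le t^{1+\delta}\le N^{1/14}\le n^{1/3}$. Hence \eqref{eq:fields} gives $q_1=O(n^{1/3})$, $q_2=O(n^{1+\delta})$ and $q_3=O(\sqrt{tn})$. The number of label checks is
\[
\Lambda=O\bigl(t^{3/2}\,n^{11/6}\,(tn)^\delta\bigr)=O\bigl(N^{1/2-7\eps/12+2\delta/7}\bigr)=o(\sqrt N).
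\]
Lemma~\ref{lem:glue} now yields a code of length at least $\binom k2(1-\delta)W_0^2=N$ and redundancy at most
\[
kW_0+o(\sqrt N)=\sqrt{\frac{k}{(k-1)(1-\delta)}}\cdot\sqrt{2N}+o(\sqrt N).
\]
By \eqref{eq:k}, this is at most $(1+\eps)\sqrt{2N}$ for large $N$. Observation~\ref{obs:dual} reduces the length to exactly $N$.
\end{proof}

\section{The barrier for translation-invariant codes}\label{sec:barrier}

The square-root bound multiplies two checks from each sunflower. An abelian symmetry group lets us use all the pairs in one matrix.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
A transitive abelian permutation group $\Gamma$ acts regularly, so we may identify the coordinates with $\Gamma$, acting on itself by translation. The dual code $\cC^\perp$ has dimension $r$ and is closed under translation. By Observation~\ref{obs:dual}, it contains a sunflower $w_1,\dots,w_t$ at $0$.

Define two matrices with rows and columns indexed by $[t]\times\Gamma$:
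\[
P_{(a,g),(b,h)}=w_a(h-g),\qquad Q_{(a,g),(b,h)}=w_b(h-g).
\]
Each row of $P$ consists of $t$ copies of a translate of some $w_a$, so $P$ has rank at most $r$. Each column of $Q$ consists of $t$ copies of a function $g\mapsto w(-g)$ with $w\in\cC^\perp$, so $Q$ also has rank at most $r$. Their entrywise product $P\circ Q$ is a submatrix of $P\otimes Q$, and so has rank at most $r^2$.

View $P\circ Q$ as a $t\times t$ array of $N\times N$ blocks. For $a\ne b$, the block $(a,b)$ has entries $w_a(h-g)w_b(h-g)=\one[h=g]$, so it is the identity. The block $(a,a)$ has entries $w_a(h-g)^2$. Squaring is an automorphism of the field, so this block has the same rank as the matrix $(w_a(h-g))_{g,h}$, which is at most $r$.

Replacing the $t$ diagonal blocks by zero therefore leaves a matrix of rank at most $r^2+tr$. That matrix is $K\otimes I_N$, where $K$ is the $t\times t$ matrix with zeros on the diagonal and ones elsewhere. Since $K$ differs from the identity by a matrix of rank one, it has rank at least $t-1$. Hence $(t-1)N\le r^2+tr$.

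It follows that $r\ge\sqrt{(t-1)N}-t/2$, which is at least $\bigl(\tfrac1{\sqrt2}-\tfrac12\bigr)\sqrt{tN}$ when $2\le t\le N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $\sqrt{tN}$ is a barrier for translation-invariant codes with the $t$-DRGP in characteristic $2$. Matching-corrected codes pass it for all powers $t$ of $N$ below $N^{1/7}$, and they have the optimal exponent among linear codes up to $t=N^{1/14}$. Several questions remain.

\begin{enumerate}
\item For how large a $t$ is redundancy $N^{1/2+o(1)}$ possible? We know of no obstruction below $t=\sqrt N$. The exponent $1/14$ reflects the sizes of our ingredients: matchings with about $t^3$ edges, and a set $Z$ of size about $t^4$.

\item Can the $\sqrt{tN}$ barrier be passed for every power $t$ of $N$ between $N^{1/7}$ and $N$? Or does Theorem~\ref{thm:barrier} hold without any symmetry once $t$ is large enough?

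\item Is Theorem~\ref{thm:barrier} tight for translation-invariant codes? At $t=\sqrt N$ it gives $\Omega(N^{3/4})$, while lifted Reed--Solomon codes have redundancy about $N^{0.792}$ \cite{GKS13}.
\end{enumerate}

\end{document}
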